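\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,total={6.5in,9.5in}]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\cP}{\mathcal P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cW}{\mathcal W}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Branches Connecting Vortices and Dark Soliton Stripes\\ in Models of Quantum Droplets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lee, Kevrekidis and Hao observed numerically that, in the two-dimensional equation for trapped quantum droplets, a family of stationary states deforms a vortex into a dark soliton stripe. Their computations cover charges one and two at a single trap frequency. We prove that such a connection exists for every charge $m\ge1$ and every harmonic trap frequency, in two and three dimensions. The result holds for a general class of nonlinearities that are attractive at low density and repulsive at high density, including the Lee--Huang--Yang and cubic-quintic models. The connecting states do not rotate, and their angular momentum per particle takes every value between $0$ and $m$. For the logarithmic model in a tight trap, we show that the connection is a $C^1$ curve, compute it in closed form to leading order, and prove orbital stability within its symmetry class. For the defocusing cubic equation, we prove that no such connection exists in that class.
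\end{abstract}

\section{Introduction}

Quantum droplets in Bose mixtures arise from a competition between mean-field interactions and the Lee--Huang--Yang (LHY) correction. They are described by an extended Gross--Pitaevskii equation whose nonlinearity is attractive at low density and repulsive at high density \cite{P,PA}. In a harmonic trap, vortices and real multipoles emerge from the same linear level. The simplest multipoles are the dark soliton stripe and the dark soliton cross. For the defocusing cubic equation, the vortex and multipole branches were computed in \cite{Mid,CKF}, and no connection between them was found. Their global existence was proved in \cite{CG}, and secondary bifurcations in a rotating frame were analyzed in \cite{GP}.

The main finding of Lee, Kevrekidis and Hao \cite{LKH} is that the two-dimensional droplet equation behaves differently. At trap frequency $\Omega=0.2$, their computations show a ``Middle'' branch joining the unit vortex to the stripe, and another joining the charge-two vortex to the cross. They detect no change of stability at the junctions, and they suggest that similar phenomena may occur in higher dimensions and in cubic-quintic media.

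Related states are known in optics as azimuthons \cite{DSK,Zh}. These interpolate between vortices and multipoles and in general rotate, with an angular velocity that can vanish for special parameters. They have been studied numerically and by mode approximations. Vortex--antivortex clusters bifurcating from trapped cubic-quintic multipoles were recently computed in \cite{DMM}. We are not aware of an earlier proof that a vortex and a multipole in an axisymmetric trap are connected through non-rotating states.

In the present work we prove this for all charges and all trap frequencies, in two and three dimensions, and for a general class of competing nonlinearities (Theorem~\ref{main}). No parameter is assumed small. We write the equation as a fixed-point problem in which a multipole counts as a solution only if its chemical potential is the lowest eigenvalue of its own mean-field operator in the symmetry class. Multipoles have this property at small mass and lose it at large mass. Conservation of the fixed-point index then forces them to connect to the vortex.

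Counting boundary solutions by an index in this way goes back to the theory of maps in cones \cite{Am,Da}. Our comparison identity is of the kind used for uniqueness by Brezis and Oswald \cite{BO} and, for Ginzburg--Landau vortices, in \cite{INSZ}. Those arguments rely on a monotone nonlinearity. The main work here is to do without monotonicity.

Section~\ref{model} sets up the model, and Section~\ref{methods} develops the fixed-point formulation and the comparison arguments. Section~\ref{results} proves the connection theorem and then treats the explicit form and the stability of the branch in tight traps. Section~\ref{concl} lists what remains open. The Appendix deals with the cubic equation.

\section{Model Problem}\label{model}

\subsection{Problem Formulation}

Let $d\in\{2,3\}$, with coordinates $(r,\theta)$ or $(r,\theta,z)$. We call $\{r=0\}$ the axis. Consider
\begin{equation}\label{nls}
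i\partial_t\Psi=H_0\Psi+g(|\Psi|^2)\Psi,\qquad H_0=-\tfrac12\Delta+V,\qquad V=\tfrac12\Omega^2r^2+\tfrac12\Omega_z^2z^2,
\end{equation}
on $\R^d$, where $\Omega,\Omega_z>0$ and the $z$ term is absent if $d=2$. Let $\Sigma=\{\psi\in H^1:|x|\psi\in L^2\}$. A \emph{state} is a nonzero $\psi\in\Sigma\cap L^\infty$ such that, for some real $\mu$,
\begin{equation}\label{stat}
\cH_\psi\psi=0,\qquad \cH_\psi:=H_0+g(\rho)-\mu,\qquad \rho=|\psi|^2 .
\end{equation}
Sets of states carry the topology of $\Sigma\cap L^\infty$. The mass is $N=\int\rho$. The angular momentum is $\cM=\ip{\psi}{L\psi}$, where $L=-i\partial_\theta$. Unmarked norms are $L^2$ norms.

We assume the following.
\begin{itemize}
\item[(G1)] $g\in C[0,\infty)\cap C^1(0,\infty)$, $g(0)=0$, $sg'(s)\to0$ as $s\to0$, and $g'(s)<0$ for small $s>0$.
\item[(G2)] For some $c_1,c_2>0$ and all large $s$, we have $0<c_1g(s)\le sg'(s)\le c_2g(s)$.
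\end{itemize}
Examples are $g=s\ln s$ (the model of \cite{LKH}), $g=-s+s^{3/2}$ (three-dimensional droplets) and $g=-s+s^2$ (cubic-quintic media).

By (G2), $g$ is bounded below and tends to infinity. For large $t$ it satisfies $g(t)=\max_{[0,t]}g$, and $g(kt)\ge k^{c_2}g(t)$ for any fixed $k\in(0,1]$. We also need two inequalities:
\begin{align}
|g(t)-g(s)|\,(t+s)&\le\eta(R)\,|t-s| &&(0\le s,t\le R),\label{lip}\\
(g(t)-g(s))(t-s)&\ge(\kappa g(t)-C_0)(\sqrt t-\sqrt s)^2&&(s,t\ge0).\label{mono}
\end{align}
Here $\kappa,C_0>0$ are constants, and $\eta(R)=6\sup_{0<s\le R}(|g(s)|+|sg'(s)|)$ tends to $0$ with $R$.

To prove \eqref{lip}, let $s<t$. Use the mean value theorem if $s\ge t/2$, and $t+s\le3(t-s)$ otherwise. To prove \eqref{mono}, fix a large $t_0$. If $t\ge t_0$, then $g'\ge c\,g(t)/t$ on $[t/2,2t]$. So $g(t)-g(s)$ has the sign of $t-s$ and modulus at least $\kappa g(t)\min(1,|t-s|/t)$, which gives \eqref{mono}. If $t\le t_0$, the left side of \eqref{mono} is nonnegative for $s\ge t_0$. For $s\le t_0$ it is at least $-2\eta(t_0)(\sqrt t-\sqrt s)^2$, by \eqref{lip}.

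Inequality \eqref{lip} also makes the nonlinearity locally Lipschitz, so states are $C^2$.

\subsection{Vortices, Multipoles and Intermediate States}

Fix an integer $m\ge1$, and let
\[
Y=\{\psi\in L^2(\R^d;\mathbb C):\ \psi(\theta+\pi/m)=-\psi(\theta)\}.
\]
The angular Fourier modes in $Y$ are the odd multiples of $m$. Let $X_1$ and $X_2$ be the real functions in $Y$ that are even and odd in $\theta$, respectively. We study the set
\[
\cP=\{\text{states }\psi=u+iv:\ u\in X_1,\ v\in X_2,\ u\cos m\theta\ge0,\ v\sin m\theta\ge0\}.
\]
An element of $\cP$ is called
\begin{itemize}
\item a \emph{vortex} if $\psi=fe^{im\theta}$ with $f$ independent of $\theta$ and positive off the axis;
\item a \emph{multipole} if $v=0$ or $u=0$ (for $d=2$, this is the stripe when $m=1$ and the cross when $m=2$);
\item an \emph{intermediate state} otherwise.
\end{itemize}
The mirror map $(J\psi)(\theta)=i\,\overline{\psi(\pi/(2m)-\theta)}$ preserves $\cP$. It fixes vortices and exchanges real and imaginary multipoles.

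\subsection{Stability}

We call a state \emph{orbitally stable in $Y$} if solutions of \eqref{nls} starting in $Y\cap\Sigma$ sufficiently close to it stay, for all time, as close as we wish in $\Sigma$ to its orbit under phase changes and rotations. We use this notion only for $d=2$ and $g=s\ln s$. In that case \eqref{nls} is globally well posed in $\Sigma$ and conserves $N$, $\cM$ and the energy \cite[Theorem 1.1 and \S2.1]{CDH}. By uniqueness, the flow preserves $Y$.

\section{Analytical Methods}\label{methods}

\subsection{Fixed-Point Formulation}\label{fp}

Let $\cW_\Gamma$ be the set of continuous real potentials $W$ that vanish at infinity, are even and $\pi/m$-periodic in $\theta$, and satisfy $|W|\le\Gamma$. It is closed and convex in $C_0(\R^d)$.

Let $\lambda_j[W]$ be the lowest eigenvalue of $H_0+W$ on $X_j$. By reflection, $\lambda_1$ and $\lambda_2$ are the Dirichlet ground state energies on the wedges $|\theta|<\pi/(2m)$ and $0<\theta<\pi/m$. Hence they are simple. The normalized eigenfunctions $\phi_1[W]$ and $\phi_2[W]$ can be chosen with the same signs and zeros as $r\cos m\theta$ and $r\sin m\theta$. The bottom of the spectrum on $Y$ is $\min(\lambda_1,\lambda_2)$.

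If $W$ is axisymmetric, then $\lambda_1=\lambda_2$ and $\phi_1+i\phi_2$ is a positive axisymmetric function times $e^{im\theta}$. For $W=0$ we write $E=\lambda_1=\lambda_2$. The rest of the spectrum of $H_0$ on $Y$ lies in $[E+\gamma,\infty)$ for some $\gamma>0$.

We have $|\lambda_j-E|\le\Gamma$ and the pointwise bound $|\phi_j|\le e^{\lambda_j+\Gamma}e^{-H_0}|\phi_j|$. Mehler's formula and the Cauchy--Schwarz inequality therefore give
\begin{equation}\label{gauss}
|\phi_j[W](x)|\le C_\Gamma e^{-c|x|^2}\qquad(W\in\cW_\Gamma).
\end{equation}
By local elliptic estimates, the $\phi_j[W]$ lie in a compact subset of $C_0$. By simplicity, $(\lambda_j,\phi_j)$ depends continuously on $W$, with values in $\R\times(\Sigma\cap C_0)$.

An eigenfunction in $X_j$ with the sign of $\phi_j$ is a multiple of $\phi_j$. Thus $\cP$ consists exactly of the functions
\begin{equation}\label{rep}
\psi=\sqrt{N(1-\tau)}\,\phi_1[W]+i\sqrt{N\tau}\,\phi_2[W],\qquad \tau\in[0,1],
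\end{equation}
such that $W=g(|\psi|^2)$, and $\lambda_1=\lambda_2$ if $0<\tau<1$. Here $\mu=\lambda_1$ if $\tau<1$, and $\mu=\lambda_2$ if $\tau>0$. If $\rho$ is axisymmetric, then \eqref{rep} forces $\tau=1/2$. So \emph{a state in $\cP$ with axisymmetric density is a vortex}.

We call $\psi\in\cP$ \emph{minimal} if $\cH_\psi\ge0$ on $Y$. Vortices and intermediate states are always minimal. A real multipole is minimal exactly when $\lambda_1\le\lambda_2$.

Put $g_M(s)=g(\min(s,M))$.

\begin{lemma}\label{bound}
For every $N_*$ there is an $M$ such that the states in $\cP$ with $N\le N_*$ are the same for $g$ and for $g_M$. They satisfy $\rho\le C(N_*)N$.
\end{lemma}

\begin{proof}
Take such a state for $g_M$, allowing $M=\infty$, and put $W=g_M(\rho)$ and $t=\min(\max\rho,M)$. Suppose that $t$ is large, so that $W\le g(t)$. At a maximum of $\rho$ we have $0\ge\frac14\Delta\rho\ge(V+W-\mu)\rho$. Hence $g(t)\le\mu$.

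Let $t'=\min\{s:g(s)\ge g(t)/2\}$, which tends to infinity with $t$. The set $\{W>g(t)/2\}$ has measure at most $N_*/t'$. Since $\mu=\lambda_j[W]$ for some $j$, testing with $\phi_j[0]$ gives
\begin{equation}\label{apriori}
g(t)\le\mu\le E+g(t)\big(\tfrac12+CN_*/t'\big).
\end{equation}
Thus $t$ is bounded independently of $M$. Choose $M$ above this bound. The last claim follows from \eqref{gauss} and \eqref{rep}.
\end{proof}

Let $\Gamma=\sup|g_M|$ and $\cC=\cW_\Gamma\times[0,1]$. With $\psi$ given by \eqref{rep}, define
\begin{equation}\label{T}
T_N(W,\tau)=\Big(g_M(|\psi|^2),\ \Pi\big(\tau+\lambda_1[W]-\lambda_2[W]\big)\Big),
\end{equation}
where $\Pi$ is the nearest-point projection of $\R$ onto $[0,1]$. This is a continuous compact map $[0,N_*]\times\cC\to\cC$. Its second component equals $\tau$ in exactly three cases:
\[
\tau=0,\ \lambda_1\le\lambda_2;\qquad 0<\tau<1,\ \lambda_1=\lambda_2;\qquad \tau=1,\ \lambda_1\ge\lambda_2 .
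\]
Hence \emph{the fixed points of $T_N$ correspond to the minimal states of mass $N$}.

We also use two reduced maps. The map $T_N^{\rm s}(W)=g_M(N\phi_1^2)$ acts on $\cW_\Gamma$, and its fixed points correspond to the real multipoles. The map $T_N^{\rm v}(W)=g_M(N(\phi_1^2+\phi_2^2)/2)$ acts on the axisymmetric elements of $\cW_\Gamma$, and its fixed points correspond to the vortices. By Schauder's theorem, both kinds of state exist at every mass.

\subsection{Comparison at Small Mass}

Let $\psi$ and $\tilde\psi$ be states of equal mass. We have $\cH_\psi-\cH_{\tilde\psi}=g(\rho)-g(\tilde\rho)-(\mu-\tilde\mu)$. Together with \eqref{stat}, this gives
\begin{equation}\label{id}
\ip{\psi}{\cH_{\tilde\psi}\psi}+\ip{\tilde\psi}{\cH_\psi\tilde\psi}+\int\big(g(\rho)-g(\tilde\rho)\big)(\rho-\tilde\rho)=0 .
\end{equation}

\begin{lemma}\label{small}
There is $N_0>0$ such that, for $0<N\le N_0$, the set $\cP$ has exactly three elements of mass $N$: a vortex, a real multipole, and the mirror image of that multipole. At the real multipole, $\lambda_1<\lambda_2$.
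\end{lemma}

\begin{proof}
By Lemma~\ref{bound}, $\rho$ and $W=g(\rho)$ tend to zero uniformly as $N\to0$. Consider two states of small mass $N$, in one of two situations:
\begin{itemize}
\item[(a)] $\tilde\psi$ is a vortex, and $\psi\in\cP$ satisfies $\max(\lambda_1,\lambda_2)\le\mu$;
\item[(b)] $\psi$ and $\tilde\psi$ are real multipoles.
\end{itemize}
We show that $\rho=\tilde\rho$. Work on $Y$ in case (a) and on $X_1$ in case (b). On that space, neither $\cH_\psi$ nor $\cH_{\tilde\psi}$ has spectrum in $(0,\gamma/2)$. So each satisfies $\cH\le(2/\gamma)\cH^2$. Also $\ip{\psi}{\tilde\psi}\ge N/2$, by \eqref{rep} and $\phi_j[W]\to\phi_j[0]$.

Put $\delta=g(\rho)-g(\tilde\rho)$, so that $\cH_\psi\tilde\psi=(\delta-\mu+\tilde\mu)\tilde\psi$. This function is orthogonal to $\psi$, whence $|\mu-\tilde\mu|\sqrt N\le2\|\delta\tilde\psi\|$. Therefore $\|\cH_\psi\tilde\psi\|\le3\|\delta\tilde\psi\|$. In the same way, $\|\cH_{\tilde\psi}\psi\|\le3\|\delta\psi\|$.

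The function $g$ is strictly decreasing on the range of the densities. So \eqref{id} and \eqref{lip} give
\[
\int|\delta|\,|\rho-\tilde\rho|\le\frac{18}{\gamma}\int\delta^2(\rho+\tilde\rho)\le\frac{18\,\eta(CN)}{\gamma}\int|\delta|\,|\rho-\tilde\rho| .
\]
For small $N$ this forces $\rho=\tilde\rho$, and hence $\psi=\tilde\psi$.

Case (b) gives uniqueness of the real multipole. Case (a) gives uniqueness of the vortex. It also excludes intermediate states and real multipoles with $\lambda_2\le\lambda_1$.
\end{proof}

\subsection{Comparison at Large Mass}

At large mass, the last term of \eqref{id} can have the wrong sign only where the density is low. We show that the low-density region of a vortex lies deep inside the classically forbidden zone, where the first term of \eqref{id} compensates.

For a vortex $fe^{im\theta}$ with chemical potential $\mu$, put
\[
U=\frac{m^2}{2r^2}+V-\mu,\qquad\Lambda=\max(\mu-V,\ \mu^{1/3}).
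\]
Then $-\frac12\Delta f+(U+g(f^2))f=0$ off the axis, and $U\ge-\Lambda$.

\begin{lemma}\label{lower}
There is $c_0>0$ such that every vortex with sufficiently large $\mu$ satisfies $g(f^2)\ge c_0\Lambda$ on the set $\{U\le\mu^{1/3}\}$.
\end{lemma}

\begin{proof}
Otherwise there are vortices with $\mu_n\to\infty$ and points $x_n$ with $U_n(x_n)\le\mu_n^{1/3}$ such that
\[
\limsup g(f_n(x_n)^2)/\Lambda_n\le0,\qquad\text{where }\Lambda_n=\Lambda(x_n).
\]
Use the variable $y=\Lambda_n^{1/2}(x-x_n)$. Since $m^2/(2r_n^2)\le2\Lambda_n$, the rescaled axis is at distance at least $m/2$ from $y=0$. Moreover,
\[
\frac{V-\mu_n}{\Lambda_n}=\alpha_n+\beta_n\cdot y+O(\Lambda_n^{-2}|y|^2),\qquad
\alpha_n=\frac{V(x_n)-\mu_n}{\Lambda_n},\quad\beta_n=\frac{\nabla V(x_n)}{\Lambda_n^{3/2}} .
\]
Here $|\alpha_n|\le1$. The vectors $\beta_n$ are bounded, because $|\nabla V|^2$ is comparable to $V$ and $V(x_n)\le2\mu_n\le2\Lambda_n^3$. If $\alpha_n\ne-1$, then $\Lambda_n^3=\mu_n$ and $V(x_n)\ge\mu_n/2$, so $|\beta_n|\ge c>0$.

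Along a subsequence, the rescaled axes converge or escape to infinity. Away from the limiting axis, $U_n/\Lambda_n$ converges locally uniformly to
\[
U_\infty=\alpha+\beta\cdot y+\frac{m^2}{2\operatorname{dist}(y,\text{axis})^2},\qquad\text{with }\alpha=-1\text{ or }\beta\ne0 .
\]
The last term is absent if the axes escape. In every case, $U_\infty\le-1/2$ on arbitrarily large balls that avoid the axis.

The complement of the axis is connected. So we can choose a smooth bounded connected domain $D\ni0$, with closure off the axis, on which $-\frac12\Delta+U_\infty$ has lowest Dirichlet eigenvalue below $-1/4$. For large $n$ the same is true of $-\frac12\Delta+U_n/\Lambda_n$. The positive normalized eigenfunctions $\zeta_n$ converge uniformly to the limiting one, so $\zeta_n(0)\ge k\max\zeta_n$ with a fixed $k\in(0,1]$.

We now apply the sweeping principle. The ratio $f_n/\zeta_n$ attains its minimum $t_n>0$ at an interior point $y_n$, and $\Delta(f_n-t_n\zeta_n)\ge0$ there. The equations for $f_n$ and $\zeta_n$ then give $g(f_n(y_n)^2)\ge\Lambda_n/4$. In particular, $f_n(y_n)\to\infty$. Also
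\[
f_n|_{y=0}\ge t_n\zeta_n(0)\ge k\,f_n(y_n).
\]
By (G2), the value of $g(f_n^2)$ at $y=0$ is at least $k^{2c_2}\Lambda_n/4$. This is a contradiction.
\end{proof}

\begin{lemma}\label{large}
There is $N_1>N_0$ such that, for every $N\ge N_1$, there is exactly one minimal state of mass $N$, and it is a vortex.
\end{lemma}

\begin{proof}
Let $\tilde\psi=fe^{im\theta}$ be a vortex of mass $N$. In this proof, $\mu$, $U$ and $\Lambda$ refer to $\tilde\psi$.

First, $\mu\to\infty$ as $N\to\infty$. Indeed, if $\mu$ stays bounded, the maximum principle used in Lemma~\ref{bound} bounds $f$. The equation also gives $\int Vf^2\le(\mu-\inf g)N$, so half of the mass lies in a fixed ball. Then $N$ is bounded.

Let $\psi$ be any minimal state of mass $N$. Write $\nabla'$ for the gradient in the variables other than $\theta$. For real $h$ with $\nabla'h,\ h/r,\ |x|h\in L^2$, define
\[
Q[h]=\int\tfrac12|\nabla'h|^2+\big(U+g(f^2)\big)h^2 .
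\]
For each fixed $\vartheta$, extend the profile $h|_{\theta=\vartheta}$ to all angles by multiplying it by $e^{im\theta}$. Then $Q[h]$ is the average over $\vartheta$ of the quadratic form of $\cH_{\tilde\psi}$ on these extensions. Since $\cH_{\tilde\psi}\ge0$ on $Y$ and $\cH_{\tilde\psi}\tilde\psi=0$, we get $Q\ge0$ and $Q[h-f]=Q[h]$.

Because $\psi\in Y$, on each circle we have $\int|\partial_\theta\psi|^2d\theta\ge m^2\int|\psi|^2d\theta$. Also $|\nabla'\psi|\ge\big|\nabla'|\psi|\big|$. Put $h=|\psi|-f$. For any $\sigma\in(0,1]$,
\[
\ip{\psi}{\cH_{\tilde\psi}\psi}\ge Q[|\psi|]=Q[h]\ge\sigma Q[h]\ge\sigma\int\big(U+g(f^2)\big)h^2 .
\]
The second term of \eqref{id} is nonnegative because $\psi$ is minimal. Applying \eqref{mono} to the third term, we obtain
\[
0\ge\int\big[\sigma U+(\sigma+\kappa)g(f^2)-C_0\big]h^2 .
\]
Take $\sigma=\min(1,\kappa c_0/2)$. Where $U\ge\mu^{1/3}$, the bracket is at least $\sigma\mu^{1/3}-C$. Elsewhere, Lemma~\ref{lower} and $U\ge-\Lambda$ bound it below by $\frac12\kappa c_0\Lambda-C_0$, and $\Lambda\ge\mu^{1/3}$. For large $N$ the bracket is therefore positive everywhere. Hence $|\psi|=f$, and so $\psi=\tilde\psi$.
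\end{proof}

\section{Results}\label{results}

\subsection{Existence of the Connecting Branch in Every Trap}

\begin{theorem}\label{main}
Let $d\in\{2,3\}$ and $m\ge1$, let the trap frequencies be arbitrary positive numbers, and assume (G1) and (G2).
\begin{enumerate}
\item[(i)] There is a connected set $\mathcal B$ of intermediate states whose closure is compact in $\cP$ and contains both a vortex and a real multipole.
\item[(ii)] The branches that start from the linear limit are connected to each other. More precisely, one compact connected subset of $\cP$ contains the real multipole of mass $N_0$, the vortex of mass $N_0$ and the vortex of mass $N_1$.
\item[(iii)] Every intermediate state has mass in $(N_0,N_1)$ and a non-axisymmetric density. It vanishes only on the axis and has winding number $m$ around it. On $\mathcal B$, the ratio $\cM/N$ takes every value in $(0,m)$.
\end{enumerate}
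\end{theorem}

We use two standard tools. The first is the fixed-point index $i(T,O,\cC)$ of a compact map $T$ on a relatively open subset $O$ of a closed bounded convex set $\cC$, with no fixed points on $\partial O$ \cite[\S11]{Am}. It has the following properties.
\begin{itemize}
\item It is additive, it vanishes if there are no fixed points, and it equals $1$ for $O=\cC$.
\item It is constant along compact homotopies without boundary fixed points, also when $O$ varies as the slice of an open set.
\item It is unchanged when $\cC$ is replaced by a closed convex subset that contains $T(\overline O)$.
\end{itemize}
The second tool is the separation lemma \cite[Ch.~I]{Wh}. Let $A$ and $B$ be disjoint closed subsets of a compact metric space. Either some continuum (compact connected set) meets both, or the space is the union of two disjoint compact sets containing $A$ and $B$ respectively.

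\begin{proof}
Use the map \eqref{T} with $N_*=N_1$, and let $K\subset[N_0,N_1]\times\cC$ be its set of fixed points. This set is compact, and \eqref{rep} identifies it homeomorphically with the minimal states of mass in $[N_0,N_1]$. By Lemmas~\ref{small} and~\ref{large}, its end slices are
\[
K_{N_0}=\{\psi^{\rm s},\,J\psi^{\rm s},\,\psi^{\rm v}_0\},\qquad K_{N_1}=\{\psi^{\rm v}_1\},
\]
where $\psi^{\rm s}$ is the real multipole and $\psi^{\rm v}_0,\psi^{\rm v}_1$ are vortices.

\emph{Step 1: each multipole has index one.} At $\psi^{\rm s}$ we have $\tau=0$ and $\lambda_1<\lambda_2$. So $T_{N_0}$ maps a neighborhood of this point into the face $\cW_\Gamma\times\{0\}$. On that face, near this point, it coincides with $T^{\rm s}_{N_0}$. The latter map has only one fixed point, so the index is $1$. The same argument on the face $\tau=1$ applies to $J\psi^{\rm s}$.

\emph{Step 2: the connection.} Suppose that no continuum in $K$ meets both $\{\psi^{\rm s},J\psi^{\rm s}\}$ and $\{\psi^{\rm v}_0,\psi^{\rm v}_1\}$. Split $K=K'\sqcup K''$ into compact sets containing the first and the second pair. Take an open neighborhood $O$ of $K'$ in $[N_0,N_1]\times\cC$ whose closure misses $K''$. Homotopy invariance gives
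\[
2=i(T_{N_0},O_{N_0},\cC)=i(T_{N_1},O_{N_1},\cC)=0,
\]
which is absurd. So such a continuum $K^*$ exists. After applying $J$ if necessary, it contains $\psi^{\rm s}$.

The same argument for $T_N^{\rm v}$, with $1$ in place of $2$, gives a continuum of vortices joining $\psi^{\rm v}_0$ to $\psi^{\rm v}_1$. Its union with $K^*$ proves (ii).

\emph{Step 3: removing the ends.} The multipoles and the vortices form disjoint closed subsets of $K$. By Zorn's lemma, $K^*$ contains a continuum $Z$ that is minimal among those meeting both. Let $A$ and $B$ be the sets of multipoles and vortices in $Z$, and put $\mathcal B=Z\setminus(A\cup B)$. Since $Z$ is connected, the closure of $\mathcal B$ meets both $A$ and $B$.

Suppose that $\mathcal B=O_1\sqcup O_2$ with both parts nonempty and open in $Z$. By minimality and the separation lemma, $Z\setminus O_j=A_j\sqcup B_j$ with compact sets $A_j\supset A$ and $B_j\supset B$. The sets $Z\setminus O_1$ and $Z\setminus O_2$ cover $Z$ and intersect only in $A\cup B$. Hence $A_1\cup A_2$ and $B_1\cup B_2$ disconnect $Z$, a contradiction. So $\mathcal B$ is connected. Applying $J$ if necessary, we obtain (i).

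\emph{Step 4: properties of intermediate states.} The mass bounds follow from Lemmas~\ref{small} and~\ref{large}. The density is not axisymmetric, by Section~\ref{fp}. By \eqref{rep},
\[
\operatorname{Re}(\psi e^{-im\theta})=u\cos m\theta+v\sin m\theta>0\quad\text{off the axis},
\]
which gives the zero set and the winding number. Finally, $\cM/N$ is continuous, and it equals $0$ at a multipole and $m$ at a vortex. Its range on the connected set $\mathcal B$ therefore contains $(0,m)$.
\end{proof}

\subsection{The Branch in a Tight Trap}

From now on $d=2$ and $g(s)=s\ln s$. Let $\gamma_E$ be Euler's constant, and put
\[
e_\pm=r^me^{-r^2/2}e^{\pm im\theta},\qquad
A_m=2^m\exp\Big[m\Big(1+\gamma_E-\sum_{k=1}^{2m}\frac1k\Big)-\frac12\Big],\qquad
I_m=\frac{(2m)!}{2^{2m+1}} .
\]

\begin{theorem}\label{tight}
Fix $m$ and a compact interval $I\subset(0,\infty)$. For all large $\Omega$ there is a $C^1$ curve $[0,1]\ni q\mapsto\psi_q\in\cP$ such that $\psi_0$ is a vortex, $\psi_1$ is a real multipole, and $\psi_q$ is intermediate for $0<q<1$. Uniformly in $q$,
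\begin{align}
\psi_q(x/\sqrt\Omega)&=\sqrt{A_m}\,e^{-q^2/4}(e_++qe_-)+O(\Omega^{-1})\quad\text{in }\Sigma\cap L^\infty,\notag\\
\Omega N&=\pi\,m!\,A_m(1+q^2)e^{-q^2/2}+O(\Omega^{-1}),\notag\\
\mu&=(m+1)\Omega-\frac{I_mA_m}{m!}\Big(1-\frac{q^2}2+\frac{q^4}2\Big)e^{-q^2/2}+O(\Omega^{-1}).\label{mu}
\end{align}
Every intermediate state with $\Omega N\in I$ equals $\psi_q$ or $J\psi_q$ for some $q$.
\end{theorem}

In particular, the mass at the multipole end divided by the mass at the vortex end tends to $2/\sqrt e$, for every charge.

\begin{proof}
\emph{Reduction.} Put $\chi(x)=\psi(x/\sqrt\Omega)$, $\epsilon=1/\Omega$, $\nu=\mu-(m+1)\Omega$ and $H=\frac12(-\Delta+r^2)$. Equation \eqref{stat} becomes
\[
(H-m-1)\chi+\epsilon\big(F(\chi)-\nu\chi\big)=0,\qquad F(\chi)=\chi|\chi|^2\ln|\chi|^2 .
\]
The function $F$ is $C^2$ on $\mathbb C=\R^2$, and $D(H)\subset L^2\cap L^\infty$. So $F:D(H)\to L^2$ is $C^2$.

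In $X_1+iX_2$, write $\chi=\chi_0+w$, where $\chi_0=\alpha e_++\beta e_-$ with $\alpha,\beta$ real, and $w\perp e_\pm$. Let $P$ be the orthogonal projection onto $\{e_\pm\}^\perp$. On $Y\cap\{e_\pm\}^\perp$ we have $H-m-1\ge2$. For $(\alpha,\beta)$ in any fixed compact annulus and small $\epsilon$, the implicit function theorem therefore solves
\[
(H-m-1)w+\epsilon\big(PF(\chi)-\nu w\big)=0,\qquad\nu\|\chi_0\|^2=\ip{\chi_0}{F(\chi)}
\]
uniquely with $w$ small. The solution $(w,\nu)$ is $C^2$ in $(\alpha,\beta,\epsilon)$. Both $w$ and $\partial_\beta w$ are $O(\epsilon)$ in $D(H)$. The remaining equation is
\[
\Phi:=\ip{\alpha e_--\beta e_+}{F(\chi)}=0 .
\]

Set $\alpha=\sqrt a$ and $\beta=q\sqrt a$. By uniqueness, $\chi$ is a radial function times $e^{im\theta}$ when $q=0$, and $\chi\in X_1$ when $q=1$. In both cases $\Phi=0$. Since $\Phi$ is $C^2$, the quotient $\Phi/(q(1-q^2))$ extends to a $C^1$ function of $(a,q,\epsilon)$ for $q\in[0,1]$.

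\emph{The limit $\epsilon=0$.} Put $t=r^2$, $\varphi=2m\theta$ and $p=1+q^2+2q\cos\varphi$. Then $|\chi_0|^2=at^me^{-t}p$. Denote the average over $\varphi$ by $[\,\cdot\,]$. The series $\ln p=2\sum_{k\ge1}(-1)^{k+1}k^{-1}q^k\cos k\varphi$ gives
\[
[p\cos\varphi]=q,\quad[p\cos\varphi\,\ln p]=q+\tfrac12q^3,\quad[p^2]=1+4q^2+q^4,\quad[p^2\ln p]=4q^2+3q^4 .
\]
The Gamma integral and its derivative give
\[
\int_0^\infty t^{2m}e^{-2t}dt=I_m,\qquad\int_0^\infty t^{2m}e^{-2t}(m\ln t-t)\,dt=-I_m(1+\ln A_m).
\]
At $\epsilon=0$ we have $\Phi=a(1-q^2)\int g(|\chi_0|^2)\,t^me^{-t}\cos\varphi\,dx$. Hence
\[
\frac{\Phi}{q(1-q^2)}=\pi I_ma^2\Big(\ln\frac a{A_m}+\frac{q^2}2\Big).
\]
The only zero is $a=A_me^{-q^2/2}$, and it is simple. For small $\epsilon$, the zero set in any fixed compact range of $a$ surrounding these values is therefore a $C^1$ graph $a=A_me^{-q^2/2}+O(\epsilon)$.

Since $\|e_\pm\|^2=\pi m!$, the formulas for $\psi_q$ and $N$ follow. On the limiting graph,
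\[
\nu=\frac{I_ma}{m!\,(1+q^2)}\Big([p^2\ln p]-\big(1+\tfrac12q^2\big)[p^2]\Big)
=-\frac{I_ma}{m!}\cdot\frac{2+q^2+q^6}{2(1+q^2)},
\]
which gives \eqref{mu}.

\emph{Signs.} The real and imaginary parts of $\chi$, when nonzero, are eigenfunctions of $H+\epsilon g(|\chi|^2)$ in $X_1$ and $X_2$ with eigenvalue $m+1+O(\epsilon)$. They are therefore multiples of $\phi_1$ and $\phi_2$. Projecting on the linear modes shows that the coefficients have the signs of $1+q$ and $1-q$. So $\psi_q\in\cP$, and it has the stated type.

\emph{Uniqueness.} Take any state in $\cP$ with $\|\chi\|^2=\Omega N\in I$. Inequality \eqref{apriori}, with $\epsilon g$ in place of $g$, bounds the potential $\epsilon g(|\chi|^2)$ uniformly for $\epsilon\le1$. By \eqref{gauss}, $\chi$ is uniformly bounded. Hence $\nu=O(1)$ and $w=O(\epsilon)$ in $D(H)$, so the reduction applies to this state. The sign conditions give $|\beta|\le\alpha$, and $J$ reverses the sign of $\beta$. For an intermediate state we may thus assume $0<q<1$. Then $(a,q)$ lies on the graph above.
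\end{proof}

Table~\ref{tab} compares the leading terms of \eqref{mu} with the junctions reported in \cite{LKH}. Theorem~\ref{tight} does not assert that $\Omega=0.2$ lies in its range of validity, so this is only a consistency check.

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|}
\hline
Junction at $\Omega=0.2$ & Leading terms of \eqref{mu} & Value of $\mu$ in \cite{LKH}\\ \hline
Unit vortex ($m=1$, $q=0$) & 0.072 & 0.078\\
Stripe ($m=1$, $q=1$) & 0.201 & 0.171\\
Charge-two vortex ($m=2$, $q=0$) & 0.269 & 0.275\\
Cross ($m=2$, $q=1$) & 0.399 & 0.38\\ \hline
\end{tabular}
\caption{Chemical potential at the ends of the connecting branches.}\label{tab}
\end{table}

\subsection{Stability along the Branch}

\begin{theorem}\label{stab}
In the setting of Theorem~\ref{tight}, for all large $\Omega$, every state in $\cP$ with $\Omega N\in I$ is orbitally stable in $Y$. This includes the intermediate states and, if $I$ is large enough, the vortices and multipoles on both sides of the junctions.
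\end{theorem}

\begin{proof}
We use the energy--momentum method \cite{GSS}, in the rescaled variables. By the preceding proof, the state has the form $\chi=\alpha e_++\beta e_-+w(\alpha,\beta)$, and we may assume $0\le\beta\le\alpha$. It is a critical point of the conserved $C^2$ functional
\[
S(\xi)=\ip{\xi}{(H-m-1-\epsilon\nu)\xi}+\epsilon\int G(|\xi|^2),\qquad G'=g,\quad G(0)=0 .
\]
Its Hessian satisfies $\frac12S''(\chi)[\xi,\xi]=\ip{\xi}{(H-m-1)\xi}+O(\epsilon)\|\xi\|^2$. We claim that, after a modification of $S$ when $\beta=0$, the Hessian is coercive in $\Sigma$ on the $\xi\in Y$ that are complex-orthogonal to $\chi$ and $L\chi$.

Let $\beta>0$. We have $(L-m)w(\alpha,0)=0$ and $\|L\xi\|\le\|H\xi\|$. The bound on $\partial_\beta w$ then gives, uniformly in $\beta$,
\[
\beta^{-1}(L-m)\chi=-2me_-+O(\epsilon)\quad\text{in }L^2 .
\]
So $\xi\perp\chi,L\chi$ implies $|\ip{e_\pm}{\xi}|\le C\epsilon\|\xi\|$. The claim follows from the spectral gap of $H$.

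Let $\beta=0$. Replace $S$ by $S-\frac12(\cM-mN)$, which still has $\chi$ as a critical point. The operator $H-m-1-\frac12(L-m)$ on $Y$ has eigenvalues $2n+|k|-m-\frac12(k-m)$, where $n\ge0$ and $k$ is an odd multiple of $m$. Apart from the eigenvalue $0$ at $e_+$, these are at least $c(2n+|k|+1)$. Since $\chi=\alpha e_++O(\epsilon)$, the claim follows again.

For large $R$, consider the conserved functional
\[
\mathcal V=S-S(\chi)+R\big(N-N(\chi)\big)^2+R\big(\cM-\cM(\chi)\big)^2 .
\]
The added terms control $\operatorname{Re}\ip{\chi}{\xi}$ and $\operatorname{Re}\ip{L\chi}{\xi}$. So $\mathcal V''(\chi)$ is coercive on the real orthogonal complement of $i\chi$ and $iL\chi$. These two vectors span the tangent space of the orbit of $\chi$, which is compact. Expanding about the point of the orbit nearest in $L^2$ shows that $\mathcal V\ge c\operatorname{dist}_\Sigma(\,\cdot\,,\text{orbit})^2$ near the orbit. Conservation of $\mathcal V$ gives stability.
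\end{proof}

This accounts, within $Y$ and for tight traps, for the absence of an exchange of stability noted in \cite{LKH}. The mode that produces the connecting branch changes the angular momentum, and the dynamics conserves that quantity.

\section{Conclusions and Future Challenges}\label{concl}

Attraction at low density and repulsion at high density, in the sense of (G1) and (G2), force the vortex and multipole branches to connect. This holds for every charge and every axisymmetric harmonic trap. It establishes the type of connection observed in \cite{LKH}, including at the parameters used there, and extends it to three-dimensional droplets and cubic-quintic media.

Several questions remain. For general $\Omega$ we obtain a connected set, and we do not prove that it is unique or that it is a smooth curve. Theorem~\ref{stab} concerns tight traps and perturbations in $Y$, which for $m=1$ are the odd perturbations. It does not exclude the instabilities reported in \cite{LKH} at $\Omega=0.2$, or instabilities that break this symmetry. The connections found in \cite{LKH} that involve the ring dark soliton lie outside $\cP$ and need a different argument.

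\appendix
\section{The Cubic Gross--Pitaevskii Benchmark}

\begin{proposition}
Let $g$ be continuous and strictly increasing, for example $g(s)=s$. The states $e^{i\vartheta}fe^{im\theta}$, with $\vartheta$ constant and $f$ axisymmetric and positive off the axis, form an open and closed subset of the states in $Y$. In particular, no connected set of states in $Y$ contains both a vortex and a multipole.
\end{proposition}

\begin{proof}
Closedness follows from the strong maximum principle. For openness, let $\psi\in Y$ be a state close to a vortex. On $Y$, the operator $\cH_\psi$ has two eigenvalues near zero, counted with multiplicity, and the rest of its spectrum is positive and bounded away from zero. The real and imaginary parts of $\psi$ are linearly independent null vectors. So both eigenvalues vanish, and $\cH_\psi\ge0$ on $Y$.

Apply \eqref{id} with $\tilde\psi$ any rotation of $\psi$. All three terms are nonnegative, so $\rho=\tilde\rho$. Thus $\rho$ is axisymmetric, and $\psi=f(\alpha e^{im\theta}+\beta e^{-im\theta})$ with $f$ positive off the axis. Axisymmetry of $\rho$ forces $\alpha\beta=0$, and closeness to the vortex forces $\beta=0$.
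\end{proof}

\begin{thebibliography}{99}
\bibitem{Am} H. Amann, Fixed point equations and nonlinear eigenvalue problems in ordered Banach spaces, SIAM Rev. 18 (1976), 620--709.
\bibitem{BO} H. Brezis and L. Oswald, Remarks on sublinear elliptic equations, Nonlinear Anal. 10 (1986), 55--64.
\bibitem{CDH} R. Carles, V. D. Dinh and H. Hajaiej, On stability of rotational 2D binary Bose--Einstein condensates, arXiv:2010.06862.
\bibitem{CKF} E. G. Charalampidis, P. G. Kevrekidis and P. E. Farrell, Computing stationary solutions of the two-dimensional Gross--Pitaevskii equation with deflated continuation, arXiv:1612.08145.
\bibitem{CG} A. Contreras and C. Garc\'ia-Azpeitia, Global bifurcation of vortex and dipole solutions in Bose--Einstein condensates, arXiv:1511.06843.
\bibitem{Da} E. N. Dancer, On the indices of fixed points of mappings in cones and applications, J. Math. Anal. Appl. 91 (1983), 131--151.
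\bibitem{DSK} A. S. Desyatnikov, A. A. Sukhorukov and Yu. S. Kivshar, Azimuthons: spatially modulated vortex solitons, Phys. Rev. Lett. 95 (2005), 203904.
\bibitem{DMM} H. Dong, B. A. Malomed and Z. Men, Vortex clusters bifurcating from multipoles and second-order ring solitons, arXiv:2607.18858.
\bibitem{GP} C. Garc\'ia-Azpeitia and D. E. Pelinovsky, Bifurcations of multi-vortex configurations in rotating Bose--Einstein condensates, arXiv:1701.01494.
\bibitem{GSS} M. Grillakis, J. Shatah and W. Strauss, Stability theory of solitary waves in the presence of symmetry II, J. Funct. Anal. 94 (1990), 308--348.
\bibitem{INSZ} R. Ignat, L. Nguyen, V. Slastikov and A. Zarnescu, On the uniqueness of minimisers of Ginzburg--Landau functionals, arXiv:1708.05040.
\bibitem{LKH} S. Lee, P. G. Kevrekidis and W. Hao, Numerical identification of stationary states and their stability in a model of quantum droplets, arXiv:2512.16218.
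\bibitem{Mid} S. Middelkamp et al., Emergence and stability of vortex clusters in Bose--Einstein condensates: a bifurcation approach near the linear limit, arXiv:1012.1840.
\bibitem{P} D. S. Petrov, Quantum mechanical stabilization of a collapsing Bose--Bose mixture, Phys. Rev. Lett. 115 (2015), 155302.
\bibitem{PA} D. S. Petrov and G. E. Astrakharchik, Ultradilute low-dimensional liquids, Phys. Rev. Lett. 117 (2016), 100401.
\bibitem{Wh} G. T. Whyburn, \emph{Topological Analysis}, Princeton University Press, 1958.
\bibitem{Zh} Y. Zhang et al., Azimuthons in weakly nonlinear waveguides of different symmetries, arXiv:1010.3664.
\end{thebibliography}

\end{document}
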